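\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\ut}{\mathfrak u}
\newcommand{\me}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\z}{\mathfrak z}
\newcommand{\gS}{\EuScript S}
\newcommand{\gZ}{\EuScript Z}
\newcommand{\gU}{\EuScript U}
\newcommand{\K}{\EuScript K}
\newcommand{\T}{\EuScript T}
\newcommand{\cH}{\EuScript H}
\newcommand{\cE}{\EuScript E}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BV}{\mathbb V}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
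\newcommand{\esi}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Separation of variables for nilradicals]{Separation of variables and polynomiality of the Poisson centre for nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\n$ be the nilradical of a standard parabolic subalgebra of a complex simple Lie algebra, and let $U$ be the standard maximal unipotent subgroup. We prove Panyushev's conjecture that the symmetric algebra $\gS(\n)$ is a free $\gS(\n)^U$-module. The proof is uniform and applies to every Borel-stable ideal of $\mathrm{Lie}\,U$. We then determine all $\n$ such that {\sf (i)} the Poisson centre $\gZ(\n)$ is a polynomial algebra, {\sf (ii)} $\gS(\n)$ is a free $\gZ(\n)$-module, {\sf (iii)} the coadjoint representation has a generic stabiliser. Apart from the optimal and the square integrable nilradicals, exactly three have property {\sf (ii)}. They occur in types $\GR G2$, $\GR F4$ and $\GR E6$.
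\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix a connected complex simple algebraic group $G$ and a Borel subgroup $B=TU$, with Lie algebras $\g$ and $\be=\mathfrak t\oplus\ut$. By a \emph{nilradical} we mean $\n=\mathrm{Lie}\,N$, where $P=LN\supset B$ is a proper parabolic subgroup with standard Levi subgroup $L$. It is determined by the set $\T$ of simple roots occurring in $\n$. The symmetric algebra $\gS(\n)$ contains two natural algebras of invariants,
\[
 \gS(\n)^U\subset \gZ(\n):=\gS(\n)^N ,
\]
and the larger one is its Poisson centre.

Joseph~\cite{jos} and Kostant~\cite{ko12,ko13} showed that $\gZ(\ut)$ is a polynomial algebra, with generators indexed by the Kostant cascade $\K$. Panyushev~\cite{P} proved that $\gS(\n)^U$ is polynomial for every $\n$, and that it equals $\gZ(\n)$ when $\n$ is \emph{optimal} (see Section~\ref{s:strings}). He conjectured~\cite[Conj.\,8.7]{P} that $\gS(\n)$ is always a free $\gS(\n)^U$-module. He established this for the nilradicals with a commutative polarisation, which covers types $\GR An$ and $\GR Cn$, for the square integrable nilradicals, and in small rank. Even for $\n=\ut$, the conjecture was left open for the orthogonal series and for $\GR F4,\GR E6,\GR E7,\GR E8$.

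\subsection{}
Our first result is the conjecture, in a stronger form.

\textbullet\ \emph{For every $\be$-stable subspace $\rr\subset\ut$, the algebra $\gS(\rr)$ is free over $\gS(\rr)^U$} (Corollary~\ref{cor:free}). In particular, the enveloping algebra of $\ut$, or of any optimal nilradical, is free over its centre.

We view the basic invariants as highest weight vectors in $\gS(\g)$. Their weights have disjoint supports, and this forces a minimal counterexample to be $G$-stable. For \emph{spherical} varieties, the link between disjoint supports and equidimensionality of the quotient by $U$ is known from work of Panyushev~\cite{aura}, Vinberg--Gindikin~\cite{VG} and Avdeev~\cite{av}. Those results do not cover $\g^*$, which is not spherical in general. In the quantum setting, where the commutative subalgebras involved are different, separation of variables is due to Yakimov~\cite{ya}.

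\subsection{}
For non-optimal $\n$, the algebra $\gZ(\n)$ need not be polynomial, see \cite[Prop.\,28]{ooms} and \cite[Example\,6.10]{P}. The problem of characterising the polynomial cases is raised in \cite[Section\,8]{P}. To solve it, we cut $\K\cap\Delta(\n)$ into \emph{strings}, whose maximal elements we call \emph{heads}.

\textbullet\ \emph{$\gZ(\n)$ is polynomial if and only if every head satisfies two explicit conditions on the Dynkin diagram} (Theorem~\ref{thm:poly}). The criterion is the same for all types, and it provides the generators.

\textbullet\ \emph{$\gS(\n)$ is free over $\gZ(\n)$ if and only if $\n$ is optimal, or square integrable, or $(\g,\T)$ is one of} $(\GR G2,\{\ap_1\})$, $(\GR F4,\{\ap_2,\ap_4\})$, $(\GR E6,\{\ap_2,\ap_4,\ap_6\})$ (Theorem~\ref{thm:class}).

The heads also tell when the coadjoint representation of $\n$ has a generic stabiliser (Proposition~\ref{prop:sgp}). This extends to all types the classification given for $\GR An$ and $\GR Cn$ in \cite[Section\,5]{P}.

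\subsection{Structure of the article}
Section~\ref{s:prelim} describes the generators of $\gZ(\ut)$, and Section~\ref{s:conj} proves the conjecture. Strings are introduced in Section~\ref{s:strings}. Sections~\ref{s:poly} and~\ref{s:free} deal with polynomiality of $\gZ(\n)$ and with freeness over it.

\underline{Main notation}.
\begin{itemize}
\item[--] $\Delta\supset\Delta^+\supset\Pi$ are the roots, positive roots and simple roots, and $\theta$ is the highest root.
\item[--] $e_\delta$ is a root vector, $\varpi_\ap$ is a fundamental weight, and $\Delta(\rr)$ is the set of roots of a $T$-stable subspace $\rr$.
\item[--] $[\mu:\ap]$ is the coefficient of $\ap\in\Pi$ in $\mu$, and $\supp\mu=\{\ap\mid[\mu:\ap]\ne0\}$. We write $\mu\preccurlyeq\nu$ if all coefficients of $\nu-\mu$ are non-negative.
\item[--] For $\Sigma\subset\Pi$, the \emph{$\Sigma$-level} of $\mu$ is $\ell_\Sigma(\mu)=\sum_{\ap\in\Sigma}[\mu:\ap]$, and $\g=\bigoplus_i\g_\Sigma(i)$ is the corresponding grading. We put $\ell=\ell_\T$.
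\item[--] Simple roots are numbered as in~\cite{P}. Thus $\ap_1$ is short in $\GR G2$, and $\ap_1,\ap_2$ are short in $\GR F4$. In $\GR En$, the roots $\ap_1,\dots,\ap_{n-1}$ form a chain and $\ap_n$ is joined to $\ap_{n-3}$.
\end{itemize}

\section{Generalities on the cascade and the basic invariants}\label{s:prelim}

\subsection{The cascade}
The cascade $\K$ is the smallest subset of $\Delta^+$ that contains $\theta$ and, along with any $\beta$, contains the \emph{descendants} of $\beta$. These are the highest roots of the connected components of $\{\ap\in\supp\beta\mid(\ap,\beta)=0\}$. For $\beta\in\K$, let $\g\la\beta\ra$ be the simple subalgebra with simple roots $\supp\beta$. Let $\cH_\beta$ be the set of its positive roots that are not orthogonal to $\beta$, and put $\Phi(\beta)=\Pi\cap\cH_\beta$. We use the following standard facts, see \cite[Section\,1]{ko12} and \cite[Section\,2]{P}.
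\begin{itemize}
\item The positive roots of $\g\la\gamma\ra$ form the disjoint union $\bigsqcup_{\beta\preccurlyeq\gamma}\cH_\beta$. In particular, $\Pi=\bigsqcup_{\beta\in\K}\Phi(\beta)$.
\item If $\delta\in\cH_\beta\setminus\{\beta\}$, then $\la\delta,\beta^\vee\ra=1$ and $\beta-\delta\in\cH_\beta$.
\item If $\beta\succ\gamma$ in $\K$, then $e_{\pm\beta}$ commute with $\g\la\gamma\ra$. Incomparable elements of $\K$ have disjoint and mutually orthogonal supports.
\end{itemize}
A \emph{neighbour} of $\gamma\in\K$ is a simple root that lies outside $\supp\gamma$ and is adjacent to it. Every neighbour of $\gamma$ belongs to $\Phi(\beta)$ for some $\beta\succ\gamma$.

\subsection{Splitting off the Heisenberg ideal}\label{ss:heis}
The following construction is classical, cf.~\cite{jos}. Let $\me$ be the sum of the $\g\la\beta\ra$ over the descendants $\beta$ of $\theta$. Let $W$ be the span of the $e_\delta$ with $\delta\in\cH_\theta\setminus\{\theta\}$. The formula $[w,w']=\omega(w,w')e_\theta$ makes $W$ a symplectic $\me$-module. Since $\gS^2W\simeq\mathfrak{sp}(W)$, each $x\in\me$ determines a unique $q_x\in\gS^2W$ such that
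\[
  \hat x=e_\theta x+q_x
\]
Poisson-commutes with $W$. If $W^*$ is identified with $W$ via $\omega$, then $q_x$ is a fixed nonzero multiple of the form $w\mapsto\omega(xw,w)$.

The map $x\mapsto\hat x$ is $\me$-equivariant and adds $\theta$ to weights. Hence $\{\hat x,\hat y\}=e_\theta\{x,\hat y\}=e_\theta\widehat{[x,y]}$, and $x\mapsto\hat x/e_\theta$ extends to a weight-preserving Poisson embedding
\[
 \iota:\gS(\me)\to\gS(\g)[e_\theta^{-1}] .
\]
If $e_\mu e_{\mu'}$ occurs in $\hat e_\delta$, then $\mu=\delta+(\theta-\mu')$. Consequently,
\begin{equation}\label{eq:above}
 \hat e_\delta\ \text{ involves only root vectors $e_\mu$ with }\mu\succcurlyeq\delta .
\end{equation}

\subsection{The basic invariants}
We rely on the following theorem of Joseph~\cite{jos} and Kostant, see \cite[Theorems~6, 8 and (2.10)]{ko13}.

\begin{thm}\label{thm:JK}
The $T$-weights of\/ $\gS(\ut)^U$ are exactly the dominant elements of the lattice $\BZ\K$, and each has multiplicity one. The invariant of weight $\sum c_\beta\beta$ is homogeneous of degree $\sum c_\beta$ and contains the monomial $\prod e_\beta^{c_\beta}$.
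\end{thm}

For $\beta\in\K$, put
\begin{equation}\label{eq:lambda}
 \lb_\beta=\sum_{\ap\in\Phi(\beta)}\la\beta,\ap^\vee\ra\,\varpi_\ap .
\end{equation}
Thus $\lb_\beta$ agrees with $\beta$ on the coroots of $\supp\beta$ and vanishes on the other simple coroots. The next lemma puts known facts (cf.~\cite{jos} and \cite[Section\,6]{P}) in the form we need.

\begin{lm}\label{lm:basic}\leavevmode
\begin{itemize}
\item[\sf (i)] $\lb_\beta=\beta+\sum_{\gamma\succ\beta}n_{\beta\gamma}\lb_\gamma$ with integers $n_{\beta\gamma}\ge0$. Moreover, $n_{\beta\gamma}>0$ if and only if\/ $\Phi(\gamma)$ contains a neighbour of $\beta$.
\item[\sf (ii)] $\gS(\ut)^U$ is freely generated by irreducible polynomials $F_\beta$ of weights $\lb_\beta$, $\beta\in\K$.
\item[\sf (iii)] $F_\beta$ involves only root vectors $e_\delta$ with $\delta\succcurlyeq\beta$. One may take $F_\theta=e_\theta$, and $F_\beta=\hat e_\beta$ for a descendant $\beta$ of $\theta$.
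\item[\sf (iv)] If $\rr\subset\ut$ is $\be$-stable, then $\gS(\rr)^U=\BC[F_\beta\mid\beta\in\K\cap\Delta(\rr)]$.
\end{itemize}
\end{lm}

\begin{proof}
{\sf (i)} We have $\lb_\beta-\beta=\sum_{\gamma\succ\beta}\sum_{\ap\in\Phi(\gamma)}|\la\beta,\ap^\vee\ra|\,\varpi_\ap$. If $\g\la\gamma\ra$ is not of type $\mathsf A$ or $\mathsf C$, then $\lb_\gamma$ is a fundamental weight, and the inner sum is a multiple of it. In types $\mathsf A$ and $\mathsf C$, the inner sum equals $\lb_\gamma$ if $\beta$ is the descendant of $\gamma$, and is zero otherwise.

{\sf (ii)} By {\sf (i)}, the $\lb_\beta$ form a basis of $\BZ\K$. The sets $\Phi(\beta)$ are disjoint, so this basis freely generates the monoid of dominant elements. Now use Theorem~\ref{thm:JK} and the fact that the factors of a $B$-eigenvector are $B$-eigenvectors.

{\sf (iii)} Suppose that $\beta\preccurlyeq\beta'$, where $\beta'$ is a descendant of $\theta$. Let $F'_\beta$ be the basic invariant for $\g\la\beta'\ra$, and let $\lb'_\beta\in\BZ\K$ be its weight. Then $\iota(F'_\beta)$ is $U$-invariant. The difference $\lb_\beta-\lb'_\beta$ is orthogonal to $\supp\beta'$, so it equals $c\theta$ for some $c\in\BZ$. By multiplicity one, $F_\beta$ is proportional to $e_\theta^c\,\iota(F'_\beta)$. The first claim now follows from \eqref{eq:above} by induction on the rank. For $\beta=\beta'$, we have $\lb_\beta=\beta+n\theta$ with $n\ge1$. The weight $\lb_\beta+(1-n)\lb_\theta$ of the invariant $\hat e_\beta$ is dominant, so $n=1$.

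{\sf (iv)} The algebra $\gS(\rr)^U$ is spanned by monomials in the $F_\beta$, and a product lies in $\gS(\rr)$ only if its factors do. Since $F_\beta$ involves $e_\beta$, part {\sf (iii)} shows that $F_\beta\in\gS(\rr)$ if and only if $\beta\in\Delta(\rr)$.
\end{proof}

\section{The quotient morphism is always equidimensional}\label{s:conj}

Recall that a graded polynomial algebra is a free module over a graded subalgebra if and only if the subalgebra is generated by a homogeneous regular sequence, see \cite[Section\,8]{P} and the references there. In that case, every minimal homogeneous generating set is a regular sequence. For $k$ homogeneous polynomials of positive degree, being a regular sequence means that their zero set has pure codimension $k$.

\begin{thm}\label{thm:main}
The polynomials $F_\beta$, $\beta\in\K$, form a regular sequence in $\gS(\g)$.
\end{thm}

\begin{proof}
For $I\subset\K$, let $X_I\subset\g^*$ be the zero set of $\{F_\beta\mid\beta\in I\}$. We show by induction on $k=\#I$ that $X_I$ has pure codimension $k$. This is clear for $k\le1$. Let $k\ge2$, and assume that $X_I$ has an irreducible component $Y$ of codimension less than $k$. For \emph{each} $\beta\in I$, the variety $X_{I\setminus\{\beta\}}$ contains $Y$ and has pure codimension $k-1$. Hence $Y$ is a component of it.

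Take $\ap\in\Pi$, and let $P_\ap\supset B$ be the corresponding minimal parabolic subgroup. Each $F_\gamma$ is a highest weight vector in the $G$-module $\gS(\g)$. By \eqref{eq:lambda}, the line $\BC F_\gamma$ is therefore $P_\ap$-stable unless $\ap\in\Phi(\gamma)$, and the latter happens for only one $\gamma\in\K$. So we can choose $\beta\in I$ such that $X_{I\setminus\{\beta\}}$ is $P_\ap$-stable. Since $P_\ap$ is connected, it preserves the component $Y$. The groups $P_\ap$ generate $G$, so $Y$ is $G$-stable.

On the other hand, every $F_\beta$ is homogeneous and lies in $\gS(\ut)$. Thus $X_I$, and with it the component $Y$, is stable under homotheties and under translations by $\ut^\perp$. Hence $\ut^\perp\subset Y$. The Killing form identifies $\ut^\perp$ with $\be$, and $G{\cdot}\be=\g$. Therefore $Y=\g^*$, which is absurd.
\end{proof}

\begin{cl}\label{cor:free}
Let $\rr\subset\ut$ be $\be$-stable, for instance a nilradical. Then $\gS(\rr)$ is a free $\gS(\rr)^U$-module, and $\rr^*\to\rr^*/\!\!/U$ is flat and surjective. The enveloping algebra $\gU(\rr)$ is a free $\gU(\rr)^U$-module.
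\end{cl}

\begin{proof}
By Lemma~\ref{lm:basic}{\sf (iv)}, $\gS(\rr)^U$ is generated by some of the $F_\beta$. Their zero set in $\g^*$ is the preimage of their zero set in $\rr^*$. So they form a regular sequence in $\gS(\rr)$. Symmetrisation is $U$-equivariant, whence $\operatorname{gr}(\gU(\rr)^U)=\gS(\rr)^U$. A homogeneous basis of $\gS(\rr)$ over $\gS(\rr)^U$ therefore lifts to a basis of $\gU(\rr)$ over $\gU(\rr)^U$.
\end{proof}

\section{Strings, heads, and generic stabilisers}\label{s:strings}

Let $\n$ be the nilradical attached to $\T$, with centre $\z$, and put $\K(\n)=\K\cap\Delta(\n)$. One calls $\n$ \emph{optimal} if $\Phi(\beta)\subset\T$ for all $\beta\in\K(\n)$, and \emph{square integrable} if $\ind\n=\dim\z$. Then $\gZ(\n)$ equals $\gS(\n)^U$ and $\gS(\z)$, respectively~\cite[Theorem\,6.4 and Section\,7]{P}.

For $\gamma\in\K(\n)$, let $\z_\gamma$ be the centre of $\n_\gamma:=\n\cap\g\la\gamma\ra$, which is a nilradical in $\g\la\gamma\ra$. The roots of $\z_\gamma$ are the roots of $\g\la\gamma\ra$ of level $\ell(\gamma)$. As a module over $\mathrm{Lie}\,L\cap\g\la\gamma\ra$, it is simple with highest weight $\gamma$. In particular, $\dim\z_\gamma=1$ if and only if $\Phi(\gamma)\subset\T$. Let $D_\gamma$ be the union of those connected components of $\Pi\setminus\T$ that meet $\Phi(\gamma)$.

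\begin{df}
The \emph{string} of $\gamma\in\K(\n)$ is $\K_\gamma=\{\beta\in\K\mid\beta\preccurlyeq\gamma,\ \ell(\beta)=\ell(\gamma)\}=\K\cap\Delta(\z_\gamma)$. We call $\gamma$ a \emph{head} if $\ell(\beta)>\ell(\gamma)$ for all $\beta\in\K$ with $\beta\succ\gamma$. The set of heads is denoted by $\mathsf H$.
\end{df}

Clearly $\theta\in\mathsf H$ and $\K(\n)=\bigsqcup_{\gamma\in\mathsf H}\K_\gamma$. The point $\zeta=\sum_{\beta\in\K(\n)}e_{-\beta}\in\n^*$ is regular, and its stabiliser $\n^\zeta$ is computed in \cite[Theorem\,4.4]{P}. In our notation, $\n^\zeta$ is spanned by the $e_\delta$ such that $\delta\in\cH_\beta$ and $\ell(\delta)=\ell(\beta)$ for some $\beta\in\K(\n)$.

\begin{lm}\label{lm:stab}
We have $\n^\zeta=\bigoplus_{\gamma\in\mathsf H}\z_\gamma$, and hence $\ind\n=\sum_{\gamma\in\mathsf H}\dim\z_\gamma$. The nilradical $\n$ is square integrable if and only if\/ $\mathsf H=\{\theta\}$. It is optimal if and only if\/ $\dim\z_\gamma=1$ for all $\gamma\in\mathsf H$, and then $\mathsf H=\K(\n)$.
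\end{lm}

\begin{proof}
A positive root $\delta$ of $\g\la\gamma\ra$ lies in a unique $\cH_\beta$ with $\beta\preccurlyeq\gamma$, and $\ell(\delta)\le\ell(\beta)\le\ell(\gamma)$. So $\delta\in\Delta(\z_\gamma)$ if and only if $\beta\in\K_\gamma$ and $\ell(\delta)=\ell(\beta)$. This proves the first formula, and the rest follows from it and the definitions.
\end{proof}

\begin{prop}\label{prop:sgp}
The coadjoint representation of $\n$ has a generic stabiliser if and only if every neighbour of every head belongs to $\T$.
\end{prop}

\begin{proof}
By \cite[Prop.\,4.1 and Condition\,4.5]{P}, a generic stabiliser exists if and only if no difference of two roots of $\n^\zeta$ lies in $\Delta(\n)$.

Suppose that a head $\gamma$ has a neighbour $\ap\notin\T$, say $\ap\in\Phi(\beta)$ with $\beta\succ\gamma$. Then $\gamma+\ap\in\cH_\beta$ and $\ell(\gamma+\ap)<\ell(\beta)$. Hence $(\beta-\ap)-\gamma\in\Delta(\n)$, while $\beta-\ap$ and $\gamma$ are roots of $\n^\zeta$. (Compare \cite[Prop.\,4.8]{P}.)

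Now let all neighbours of heads lie in $\T$. Assume that $\delta-\delta'\in\Delta(\n)$, where $\delta\in\Delta(\z_\gamma)$, $\delta'\in\Delta(\z_{\gamma'})$ and $\gamma,\gamma'\in\mathsf H$. Comparing supports and levels gives $\gamma\succ\gamma'$. Each component of $D_\gamma$ has a vertex outside $\supp\gamma'$ and contains no neighbour of $\gamma'$. So $D_\gamma$ is orthogonal to $\supp\gamma'$. Since $\delta\in\gamma+\BZ D_\gamma$, we get $(\delta,\delta')=0$. Then $\delta+\delta'$ is also a root. It is a root of $\g\la\gamma\ra$ of level greater than $\ell(\gamma)$, which is impossible.
\end{proof}

\section{When is the Poisson centre polynomial?}\label{s:poly}

Put $U_L=U\cap L$. The $L$-algebra $\gZ(\n)$ has transcendence degree $\ind\n$, and
\[
 \gZ(\n)^{U_L}=\gS(\n)^U=\BC[F_\beta\mid\beta\in\K(\n)] .
\]
For $\gamma\in\K(\n)$, let $V_\gamma\subset\gZ(\n)$ be the simple $L$-module generated by $F_\gamma$. By \eqref{eq:lambda}, the simple factors of $L$ that act nontrivially on $V_\gamma$ correspond to the components of $D_\gamma$. Consider the following conditions on $\gamma$:
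\begin{itemize}
\item[\sf (C1)] $D_\gamma\subset\supp\gamma$;
\item[\sf (C2)] $(\beta,\ap)=(\gamma,\ap)$ for every $\beta\in\K_\gamma$ and every neighbour $\ap$ of $\gamma$.
\end{itemize}
Both are vacuous for $\gamma=\theta$, and $V_\theta=\z$.

\begin{lm}\label{lm:string}
Suppose that $\gamma\in\K(\n)$ satisfies {\sf (C1)}, and let $A_\gamma$ be the algebra generated by $V_\gamma$. Then $\dim V_\gamma=\dim\z_\gamma$ and $A_\gamma=\gS(V_\gamma)$. The algebra $A_\gamma^{U_L}$ is generated by irreducible elements $f_\beta$ of $A_\gamma$, $\beta\in\K_\gamma$, and $F_\beta$ divides $f_\beta$ in $\gZ(\n)$. Finally, $f_\beta$ is proportional to $F_\beta$ for all $\beta\in\K_\gamma$ if and only if {\sf (C2)} holds.
\end{lm}

\begin{proof}
Let $\rho:\gS(\g)\to\gS(\g\la\gamma\ra)$ be the restriction of functions from $\g^*\simeq\g$ to the affine subspace $\sum_{\beta\succ\gamma}e_{-\beta}+\g\la\gamma\ra$. This homomorphism is $\g\la\gamma\ra$-equivariant. By Theorem~\ref{thm:JK} and Lemma~\ref{lm:basic}{\sf (i),(iii)}, exactly one monomial of $F_\gamma$ survives, and $\rho(F_\gamma)$ is a nonzero multiple of $e_\gamma$.

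By {\sf (C1)}, the semisimple algebra with simple roots $D_\gamma$ lies in $\g\la\gamma\ra$. Over it, $V_\gamma$ and $\z_\gamma$ are simple modules generated by $F_\gamma$ and $e_\gamma$. Hence $\rho$ maps $V_\gamma$ isomorphically onto $\z_\gamma$, lowering weights by $\lb_\gamma-\gamma$. It follows that $A_\gamma=\gS(V_\gamma)$, that $\rho:A_\gamma\to\gS(\z_\gamma)$ is an isomorphism, and that highest weight vectors correspond under it.

By Lemma~\ref{lm:basic} for $\g\la\gamma\ra$, the highest weight vectors of $\gS(\z_\gamma)$ are generated by irreducible polynomials $F'_\beta$, $\beta\in\K_\gamma$. The weight of $F'_\beta$ has the form $\sum c_\mu\mu$, where $\mu\in\K_\gamma$, $c_\mu\ge0$ and $c_\beta=1$. Its degree is $\sum c_\mu$. So its preimage $f_\beta\in A_\gamma$ has weight
\[
 \nu=\sum c_\mu\,(\mu+\lb_\gamma-\gamma).
\]
On the coroots of $\supp\gamma$, the weight $\nu$ agrees with $\lb_\beta$. For $\ap\in\Pi\setminus\supp\gamma$, we have
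\[
 \la\nu-\lb_\beta,\ap^\vee\ra=\sum c_\mu\la\mu-\gamma,\ap^\vee\ra .
\]
Each term is non-negative, because $\gamma-\mu$ is a non-negative combination of roots in $\supp\gamma$. Thus $\nu-\lb_\beta$ is dominant, and $F_\beta$ divides $f_\beta$. If {\sf (C2)} holds, then all terms vanish and $\nu=\lb_\beta$. Conversely, if $\nu=\lb_\beta$, then the term with $\mu=\beta$ vanishes.
\end{proof}

\begin{thm}\label{thm:poly}
The Poisson centre $\gZ(\n)$ is a polynomial algebra if and only if every head satisfies {\sf (C1)} and {\sf (C2)}. In this case $\gZ(\n)=\gS(\BV)$, where $\BV=\bigoplus_{\gamma\in\mathsf H}V_\gamma$.
\end{thm}

\begin{proof}
Suppose that all heads satisfy both conditions. By Lemma~\ref{lm:string}, the $L$-stable algebra generated by $\BV$ contains every $F_\beta$ with $\beta\in\K(\n)$. So it equals $\gZ(\n)$. By Lemmas~\ref{lm:stab} and~\ref{lm:string}, $\dim\BV=\ind\n$. Hence $\gZ(\n)=\gS(\BV)$.

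Conversely, let $\gZ=\gZ(\n)$ be polynomial. It is freely generated by an $L$-stable graded complement to $\gZ_+^2$ in the augmentation ideal $\gZ_+$. The highest weight vectors in this complement are indecomposable. Therefore $\gZ=\bigotimes_{\gamma\in\cE}\gS(V_\gamma)$ for some $\cE\subset\K(\n)$.

{\bf 1}$^o$. \emph{The sets $D_\gamma$, $\gamma\in\cE$, are pairwise disjoint.}
Otherwise, for some $\gamma\ne\gamma'$ in $\cE$, there is a path in $\Pi\setminus\T$ from $\Phi(\gamma)$ to $\Phi(\gamma')$. Let $\nu_1,\dots,\nu_k$ be a shortest one, and put $\mu=\nu_1+\dots+\nu_k$. This is a root of level $0$.

We claim that $V_\gamma\otimes V_{\gamma'}$ has a highest weight vector of weight $\eta=\lb_\gamma+\lb_{\gamma'}-\mu$ (an observation going back to Dynkin). Indeed, $\lb_\gamma-\sum_{i\in J}\nu_i$ is a weight of $V_\gamma$ exactly when $J$ is an initial segment of $\{1,\dots,k\}$, possibly empty, and then it has multiplicity one. The same holds for $V_{\gamma'}$ and final segments. So in the tensor product $\eta$ has multiplicity $k+1$, while each of the $k$ weights $\eta+\nu_i$ has multiplicity one. This proves the claim.

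As $V_\gamma\otimes V_{\gamma'}$ embeds in $\gZ$, we obtain $\mu\in\BZ\K(\n)$. Let $\mu\in\cH_\beta$. The roots of $\K$ are orthogonal, so $\la\mu,\beta^\vee\ra$ is even, and hence $\mu=\beta$. Then $\mu\in\K(\n)$, which contradicts $\ell(\mu)=0$.

{\bf 2}$^o$. \emph{Every $\gamma\in\cE$ satisfies {\sf (C1)}.}
If not, then $D_\gamma$ contains a neighbour $\ap$ of $\gamma$, say $\ap\in\Phi(\beta)$ with $\beta\succ\gamma$. By Lemma~\ref{lm:basic}{\sf (i)} and Theorem~\ref{thm:JK}, $\deg F_\beta<\deg F_\gamma$. So $F_\beta$ lies in the algebra generated by the $V_{\gamma'}$ with $\gamma'\in\cE\setminus\{\gamma\}$. By {\bf 1}$^o$, it is fixed by the simple factor of $L$ containing $\ap$. But $\la\lb_\beta,\ap^\vee\ra>0$.

{\bf 3}$^o$. Now Lemma~\ref{lm:string} applies to each $\gamma\in\cE$. The elements $f_\beta$ are irreducible in $\gS(V_\gamma)$, hence in $\gZ$. So they are proportional to the $F_\beta$, and $\gamma$ satisfies {\sf (C2)}. By {\bf 1}$^o$, $\gZ^{U_L}=\bigotimes_{\gamma\in\cE}\gS(V_\gamma)^{U_L}$, whence $\K(\n)=\bigcup_{\gamma\in\cE}\K_\gamma$. A head lies in no string other than its own. Therefore $\mathsf H\subset\cE$.
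\end{proof}

\begin{ex}
For the classical types, the criterion takes the following form.

(1) For $\mathfrak{sp}_{2n}$, condition {\sf (C1)} always holds for heads, and {\sf (C2)} says that each head other than $\theta$ has a one-element string. So $\gZ(\n)$ is polynomial if and only if $\T$ is connected.

(2) For $\mathfrak{sl}_{n+1}$, put $j^*=n+1-j$. Let $a$ and $k$ be the least and the greatest $j\le j^*$ such that $\T$ meets $\{\ap_j,\ap_{j^*}\}$. Then $\gZ(\n)$ is polynomial if and only if, for all $a\le j<k$, the set $\T$ meets each of $\{\ap_j,\ap_{j^*}\}$, $\{\ap_j,\ap_{j+1}\}$ and $\{\ap_{j^*},\ap_{j^*-1}\}$. The first requirement is {\sf (C2)}, and the other two are {\sf (C1)}.

(3) For $\mathfrak{so}_r$, let $P$ be the stabiliser of an isotropic flag with dimensions $t_1<\dots<t_s$. A root $\esi_{2i-1}+\esi_{2i}\in\K(\n)$ with $i\ge2$ is a head if and only if some $t_j$ lies in $[2i-3,2i-1]$. It satisfies {\sf (C1)} if and only if some $t_j$ lies in $[2i-2,2i]$, and {\sf (C2)} if and only if some $t_j$ lies in $[2i-1,2i+1]$. The other heads impose no condition. So $\gZ(\n)$ is polynomial if and only if $t_{j+1}-t_j\le3$ for all $j$.
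\end{ex}

\section{When is the symmetric algebra free over the Poisson centre?}\label{s:free}

Let us call $\n$ \emph{cofree} if $\gS(\n)$ is a free $\gZ(\n)$-module. Then $\gZ(\n)=\gS(\BV)$ as in Theorem~\ref{thm:poly}, and a homogeneous basis of $\BV$ is a regular sequence. Hence, for cofree $\n$,
\begin{equation}\label{eq:test}
\begin{gathered}
\text{$k$ linearly independent homogeneous elements of $\BV$}\\
\text{cannot all vanish on a subvariety of $\g^*$ of codimension less than $k$.}
\end{gathered}
\end{equation}
In particular, $F_\gamma\notin\z\gS(\n)$ for every head $\gamma\ne\theta$. Note also that if a descendant $\beta$ of $\theta$ satisfies {\sf (C1)}, then $V_\beta=\{\hat x\mid x\in\z_\beta\}$, by Lemma~\ref{lm:basic}{\sf (iii)}. When $\theta$ has only one descendant, we denote it by $\beta_2$.

\begin{lm}\label{lm:descent}
If $\n$ is cofree and $\beta\in\K(\n)$ is a descendant of $\theta$, then $\n_\beta$ is cofree.
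\end{lm}

\begin{proof}
Put $A=\gS(\n\cap W)[e_\theta^{\pm1}]$. By \eqref{eq:above}, $\iota(x)\in x+A$ for $x\in\n\cap\me$. Hence $\gS(\n)[e_\theta^{-1}]=A\otimes\iota(\gS(\n\cap\me))$, and the two factors Poisson-commute. Since $\n_\beta$ is a direct factor of $\n\cap\me$, we get an isomorphism of Poisson algebras $\gS(\n)[e_\theta^{-1}]\simeq R\otimes\gS(\n_\beta)$ for some $R$.

This algebra is free over its Poisson centre $\gZ(\n)[e_\theta^{-1}]\simeq Z(R)\otimes\gZ(\n_\beta)$, where $Z(R)$ is the Poisson centre of $R$. So it is free over $\gZ(\n_\beta)$. Its direct summand $\gS(\n_\beta)$ is then a graded projective module, hence free.
\end{proof}

\begin{lm}\label{lm:spor}
The nilradicals $(\GR G2,\{\ap_1\})$, $(\GR F4,\{\ap_2,\ap_4\})$ and $(\GR E6,\{\ap_2,\ap_4,\ap_6\})$ are cofree. The nilradicals $(\GR F4,\{\ap_2\})$ and $(\GR E6,\{\ap_2,\ap_4\})$ are not.
\end{lm}

\begin{proof}
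In all five cases, $\mathsf H=\{\theta,\beta_2\}$. For $\GR G2$, $\GR F4$, $\GR E6$, respectively, $D_{\beta_2}$ is $\varnothing$, $\{\ap_1\}$, $\{\ap_1,\ap_5\}$, and $\K_{\beta_2}\setminus\{\beta_2\}$ is $\varnothing$, $\{\beta_2-2\ap_1\}$, $\{\beta_2-\ap_1-\ap_5\}$. So {\sf (C1)} and {\sf (C2)} hold, and $\gZ(\n)=\gS(\z\oplus V_{\beta_2})$.

For $\GR G2$, the space $\z$ is spanned by $e_\theta$ and $e_{3\ap_1+\ap_2}$. For $x=e_{\ap_1}$, the form $q_x$ on $W=\gS^3\BC^2$ has rank $3$ and weight $4\ap_1+2\ap_2$. Hence, modulo $\z$, the invariant $\hat x$ is a nonzero multiple of $e_{2\ap_1+\ap_2}^2$. The three generators thus form a regular sequence.

For $\GR E6$, we have $\me=\mathfrak{sl}_6$ and $W=\wedge^3\BC^6$. Write $\BC^6=X_1\oplus X_0\oplus X_{-1}$ with $\dim X_i=2$, so that $\z_{\beta_2}=\mathrm{Hom}(X_{-1},X_1)$. For $\GR F4$, we have $\me=\mathfrak{sp}_6$, the module $W$ is the primitive part of $\wedge^3\BC^6$, and $\z_{\beta_2}$ is the $3$-dimensional space of symmetric maps. In both cases $W=\bigoplus_{j=-2}^2W_j$, where $W_{-2}=X_0\otimes\wedge^2X_{-1}$. For $x\in\z_{\beta_2}$,
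\[
 \omega(xw,w)=2\omega(xw_{-2},w_0)+\omega(xw_{-1},w_{-1}).
\]
Let $Y\subset W$ be the common zero set of these quadrics. If $w_{-2}\ne0$, then $x\mapsto xw_{-2}$ is injective, and we get independent linear equations in $w_0$. So this part of $Y$ has codimension $\dim\z_{\beta_2}$.

Now let $w_{-2}=0$. For $\GR E6$, write $w_{-1}=(a,c)\in X_1\oplus X_{-1}\simeq W_{-1}$. The equations become $a\wedge xc=0$ for all $x$, that is, $a=0$ or $c=0$. For $\GR F4$, the space $W_{-1}$ is the graph of an isomorphism $X_{-1}\to X_1$, and the equations become $w_{-1}=0$. In both cases $Y\cap\{w_{-2}=0\}$ has codimension $4$ in $W$.

Thus $\codim Y=\dim\z_{\beta_2}$. If $\Phi(\theta)\subset\T$, then $\z=\BC e_\theta$, and the generators form a regular sequence. Otherwise $\z=\BC e_\theta\oplus W_2$. Then $\BV$ has dimension $6$ or $7$ and vanishes on a subvariety of codimension $1+4$, contrary to \eqref{eq:test}.
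\end{proof}

\begin{thm}\label{thm:class}
A nilradical $\n$ is cofree if and only if it is optimal, or square integrable, or $(\g,\T)$ is one of\/ $(\GR G2,\{\ap_1\})$, $(\GR F4,\{\ap_2,\ap_4\})$, $(\GR E6,\{\ap_2,\ap_4,\ap_6\})$. In all these cases $\gU(\n)$ is free over its centre.
\end{thm}

\begin{proof}
The optimal nilradicals are cofree by Corollary~\ref{cor:free}. The square integrable ones are cofree because $\gZ(\n)=\gS(\z)$, and the remaining three by Lemma~\ref{lm:spor}. Freeness lifts to $\gU(\n)$ as in Corollary~\ref{cor:free}.

For the converse we use induction on the rank. Let $\n$ be cofree, but neither optimal nor square integrable. If $\beta\in\K(\n)$ is a descendant of $\theta$, then $\g\la\beta\ra$ is not of type $\GR G2$, $\GR F4$ or $\GR E6$. By Lemma~\ref{lm:descent} and induction, $\n_\beta$ is optimal or square integrable.

{\bf 1}$^o$. \emph{Every descendant $\beta\in\K(\n)$ of $\theta$ is a head.}
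Assume that $\ell(\beta)=\ell(\theta)$. Then $\theta$ and $\beta$ have the same coefficients at all roots of $\T$, and $\T\subset\supp\beta$. The heads of $\n$ other than $\theta$ are the heads of $\n_\beta$ other than $\beta$. So $\n_\beta$ is not square integrable, and is therefore optimal. Hence $\Sigma:=\Phi(\beta)\subset\T$, and some descendant $\gamma$ of $\beta$ is a head.

We have $\ell_\Sigma(\theta)=\ell_\Sigma(\beta)=\la\beta,\beta^\vee\ra=2$ and $\ell_\Sigma(\gamma)=0$. The $\g_\Sigma(0)$-module $\g_\Sigma(2)$ is simple. Its lowest weight is $\beta$, since $\beta-\ap\notin\Delta$ for $\ap\in\Pi\setminus\Sigma$. So all its roots lie between $\beta$ and $\theta$, and $\g_\Sigma(2)\subset\z$. By Lemma~\ref{lm:basic}{\sf (i)}, $\lb_\gamma=\gamma+a\beta+b\theta$ with $a,b\ge1$. Thus $F_\gamma$ has degree $1+a+b$ and $\Sigma$-level $2a+2b>1+a+b$. Each of its monomials must have a factor from $\g_\Sigma(2)$. So $F_\gamma\in\z\gS(\n)$, a contradiction.

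By Lemma~\ref{lm:stab}, some descendant of $\theta$ is a head, and one of the following holds:
\begin{itemize}
\item[{\bf (a)}] for some descendant $\beta$, the nilradical $\n_\beta$ is square integrable and $\dim\z_\beta\ge2$;
\item[{\bf (b)}] all these $\n_\beta$ are optimal, so that $\mathsf H=\K(\n)$, and $\Phi(\theta)\not\subset\T$.
\end{itemize}
For {\bf (a)}, we use the list of square integrable nilradicals. It consists of the abelian ones and those in \cite[Example\,7.3]{P}.

{\bf 2}$^o$. \emph{Types $\GR An$ and $\GR Cn$.}
For $\mathfrak{sl}_{n+1}$, the quadric $\hat e_{ij}$ is a combination of $e_\theta e_{ij}$ and $e_{1j}e_{i,n+1}$, by weights. We argue up to the diagram automorphism. In case {\bf (a)}, $\z_{\beta_2}$ contains $e_{2n}$ and $e_{3n}$. Then the three generators $e_\theta,\hat e_{2n},\hat e_{3n}$ lie in the ideal $(e_\theta,e_{1n})$. In case {\bf (b)}, $e_{1n}\in\z$, so $\hat e_{2n}\in\z\gS(\n)$. Both conclusions contradict \eqref{eq:test}. For $\mathfrak{sp}_{2n}$, the same argument works with the root vectors of $\esi_1+\esi_2$, $2\esi_2$, $\esi_2+\esi_3$ in place of $e_{1n},e_{2n},e_{3n}$.

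{\bf 3}$^o$. \emph{The case $\g=\mathfrak{so}_r=\wedge^2\BC^r$, $r\ge7$.}
Let $v_1,\dots,v_r$ be a basis of weights $\esi_1,\esi_2,\dots,-\esi_2,-\esi_1$, and put $x_{ij}=v_i\wedge v_j$. Then $e_\theta=x_{12}$, $\me=\mathfrak{sl}_2\oplus\mathfrak{so}_{r-4}$, and
\[
 \hat x_{ij}=x_{12}x_{ij}-x_{1i}x_{2j}+x_{1j}x_{2i}\qquad(3\le i<j\le r-2).
\]
Again we argue up to diagram automorphisms. In each case we find four generators that vanish in codimension $3$.

In case {\bf (a)}, $r\ge9$, and $\n_\beta\subset\mathfrak{so}_{r-4}$ corresponds to the stabiliser of an isotropic subspace of dimension $1$ or at least $3$. For dimension $1$, the generators $x_{12},\hat x_{34},\hat x_{35},\hat x_{36}$ lie in $(x_{12},x_{13},x_{23})$. For dimension at least $3$, the generators $x_{12},\hat x_{34},\hat x_{35},\hat x_{45}$ vanish where $x_{12}=0$ and the matrix $(x_{ij})_{i=1,2;\,j=3,4,5}$ has rank at most $1$.

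In case {\bf (b)}, $\ap_2\notin\T$, so $x_{12},x_{13}\in\z$. Since $\n$ is not abelian, $\T\ne\{\ap_1\}$, and we may assume that the root of $x_{34}$ is a head. As $\hat x_{34}\notin\z\gS(\n)$, neither $x_{23}$ nor $x_{14}$ lies in $\z$. This means that $\ap_1,\ap_3\in\T$. These two roots belong to $\K$, so they are heads.

If $r=7$, then $F_{\ap_1}$ is a quadric of weight $2\esi_1$. So $x_{12},x_{13},\hat x_{34},F_{\ap_1}$ lie in $(x_{12},x_{13},x_{14})$. If $r=8$, then $F_{\ap_3}=\hat x_{35}$. If $r\ge9$, then $F_{\ap_3}$ has degree $4$ and weight $2(\esi_1+\esi_2+\esi_3)$. In both cases $x_{12},x_{13},\hat x_{34},F_{\ap_3}$ lie in $(x_{12},x_{13},x_{23})$.

{\bf 4}$^o$. \emph{Exceptional types, case {\bf (a)}.}
For $\GR G2$, the only non-optimal nilradical is $\T=\{\ap_1\}$, so we now omit this type. Put $\T'=\T\cap\supp\beta_2$. Up to the symmetry of $\GR E6$, the possibilities for $\T'$ are:
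\begin{center}
$\GR F4$: $\{\ap_2\},\{\ap_3\}$;\qquad $\GR E6$: $\{\ap_1\},\{\ap_2\},\{\ap_3\},\{\ap_2,\ap_4\}$;\\
$\GR E7$: $\{\ap_1\},\{\ap_4\},\{\ap_5\},\{\ap_7\}$;\qquad $\GR E8$: $\{\ap_2\},\{\ap_3\}$.
\end{center}
Lemma~\ref{lm:spor} settles $(\GR F4,\{\ap_2\})$ and $(\GR E6,\{\ap_2,\ap_4\})$, and these yield the two remaining exceptions. For $\GR E7$ and $\T'=\{\ap_i\}$ with $i=1,7$, we have $\ap_i\in\K_{\beta_2}$ and $(\ap_i,\ap_6)=0\ne(\beta_2,\ap_6)$. So {\sf (C2)} fails. For $\GR E6$ and $\T'=\{\ap_2\}$, the $8$-dimensional space of quadrics $V_{\beta_2}$ has $\T'$-level $3$, while $\ell_{\T'}(\theta)=2$. So it lies in the ideal generated by the $5$-dimensional space $\g_{\T'}(2)$, contrary to \eqref{eq:test}.

In the other seven cases, take $\Sigma$ from the table below and put $d=\ell_\Sigma(\theta)$. Then $\ell_\Sigma(\beta_2)=d-2$. The $\g_\Sigma(0)$-module $M=\g_\Sigma(d-1)$ is simple, and $\mathcal C\subset M^*$ denotes the cone of highest weight vectors.
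\[
\begin{array}{c|c|c|c|c|c|c|c}
\g&\T'&\Sigma&d&\dim\g_\Sigma(d)&M&\codim\mathcal C&\dim V_{\beta_2}\\ \hline
\GR F4&\ap_3&\ap_3&3&2&\gS^2\BC^3&3&6\\
\GR E6&\ap_3&\ap_3&3&2&\BC^3\otimes\BC^3&4&9\\
\GR E7&\ap_5&\ap_5&3&2&\wedge^2\BC^6&6&15\\
\GR E8&\ap_2&\ap_2&3&2&\BC^{27}&10&27\\
\GR E6&\ap_1&\ap_1,\ap_6&3&1&\wedge^2\BC^5&3&5\\
\GR E7&\ap_4&\ap_4&4&3&\BC^4\otimes\BC^2&3&6\\
\GR E8&\ap_3&\ap_3&4&3&\text{half-spin }\BC^{16}&5&10
\end{array}
\]
The simple $\g_\Sigma(0)$-module generated by $F_{\beta_2}$ contains $V_{\beta_2}$ and consists of quadrics of $\Sigma$-level $2d-2$. Modulo $\g_\Sigma(d)$, it therefore lies in $\gS^2M$. Its highest weight $\theta+\beta_2$ is not twice the highest weight of $M$, because the latter is a long root. So these quadrics vanish on $\mathcal C$. Hence $e_\theta$ and $V_{\beta_2}$ vanish on a subvariety of codimension $\dim\g_\Sigma(d)+\codim\mathcal C$. In every row this is less than $1+\dim V_{\beta_2}$, contrary to \eqref{eq:test}.

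{\bf 5}$^o$. \emph{Exceptional types, case {\bf (b)}.}
Here $\Phi(\theta)=\{\ap\}$ and $\ap\notin\T$. The simple root $\ap'$ adjacent to $\ap$ belongs to $\K$, and the elements of $\K$ above it form a chain $\theta\succ\beta_2\succ\delta\succ\ap'$. The lists in \cite[Appendix\,A]{P} and Lemma~\ref{lm:basic}{\sf (i)} give
\[
 \theta=2\ap+\beta_2+\delta+\ap',\qquad \lb_\delta=2\theta+\beta_2+\delta,\qquad\lb_{\ap'}=3\theta+\beta_2+\delta+\ap' .
\]
As $\beta_2$ is a head, $\T$ meets $\supp(\theta-\beta_2)=\{\ap\}\cup\supp\delta$. Hence $\delta\in\K(\n)=\mathsf H$.

Take $\Sigma=\{\ap'\}$, as in the first four rows of the table. The $\Sigma$-levels of $\theta,\beta_2,\delta,\ap'$ are $3,1,1,1$, and $\g_\Sigma(3)=\la e_\theta,e_{\theta-\ap}\ra\subset\z$. The invariants $F_\delta$ and $F_{\ap'}$ have degrees $4$ and $6$ and $\Sigma$-levels $8$ and $12$. Modulo $\g_\Sigma(3)$, each of them is thus zero or a highest weight vector in $\gS(M)$, where $M=\g_\Sigma(2)$.

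Now $M$ is a simple Jordan algebra of degree three, and the highest weight vectors in $\gS(M)$ are the monomials in its principal minors $\phi_1,\phi_2,\phi_3$. The weight of $\phi_i$ is $\mu_1+\dots+\mu_i$, where
\[
 \mu_1=\theta-\ap-\ap',\qquad\mu_2=\theta-\ap-\delta,\qquad\mu_3=\theta-\ap-\beta_2
\]
are orthogonal roots. Comparing weights, we find that $F_\delta\in\BC\phi_1\phi_3$ and $F_{\ap'}\in\BC\phi_3^2$ modulo $\g_\Sigma(3)$.

If $\ap'\notin\T$, then $\phi_1=e_{\mu_1}\in\z$, and so $F_\delta\in\z\gS(\n)$. If $\ap'\in\T$, then $\ap'$ is a head, and the four generators $e_\theta,e_{\theta-\ap},F_\delta,F_{\ap'}$ lie in $(e_\theta,e_{\theta-\ap},\phi_3)$. Both conclusions contradict \eqref{eq:test}.
\end{proof}

\end{document}
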